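\documentclass[12pt,reqno]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathcal M}
\numberwithin{equation}{section}

\title{A fixed point approach to generalized Monge-Amp\`ere Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the theorem of Tong and Yau on the Dirichlet problem for $\det D^2u=\lambda(u^{\star})^{-k}(-u)^p$, where $u^{\star}=\langle x,\nabla u\rangle-u$. One application of Schauder's fixed point theorem gives existence in the subcritical, critical and supercritical cases together, and one comparison function gives all the uniqueness statements. The proof needs no functional, parabolic flow or regularization of the equation.
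\end{abstract}

\section{Introduction}
Many questions in convex and affine geometry lead to a Dirichlet problem
\begin{equation}\label{eq: MA}
\begin{cases}
\det D^2u=F(x,u,\nabla u)&\text{ in }\Omega\\
u=0&\text{ on }\partial\Omega
\end{cases}
\end{equation}
for a convex function $u$. The classical theory of Cheng-Yau \cite{Cheng-Yau} and Caffarelli-Nirenberg-Spruck \cite{CNS} relies on the monotonicity of $F$ in $u$, or on a subsolution. The model case $F=\lambda(-u)^p$ has the wrong monotonicity and always has the solution $u=0$. Lions \cite{Lions} treated it for $p=n$, as an eigenvalue problem, and Tso \cite{Tso} treated the other exponents $p>0$ by a variational method. Le \cite{Le} extended these results to all bounded convex domains, and Zhou \cite{Zhou} recently proved uniqueness for $p>n$.

Tong and Yau \cite{Tong-Yau} allowed $F$ to depend on the gradient through $u^{\star}=\langle x,\nabla u\rangle-u$, and considered
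\begin{equation}\label{eq: main}
\begin{cases}
\det D^2u=\lambda(u^{\star})^{-k}(-u)^p&\text{ in }\Omega\\
u=0&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded smooth domain containing the origin, and it is strictly convex in the sense that the principal curvatures of $\partial\Omega$ are positive. By a \emph{solution} we mean a convex function in $C^2(\Omega)\cap C(\overline\Omega)$ satisfying \eqref{eq: main}. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{Tong-Yau}.

\begin{theorem}[Tong-Yau]\label{thm: main}
Suppose that $n+k>0$.
\begin{enumerate}
\item For $0<p<n+k$ and every $\lambda>0$, problem \eqref{eq: main} has exactly one nontrivial solution.
\item For $p=n+k$, there is exactly one $\lambda$ such that \eqref{eq: main} has a nontrivial solution. Any two such solutions are positive multiples of each other.
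\item For $p>n+k$ and every $\lambda>0$, problem \eqref{eq: main} has a nontrivial solution.
\end{enumerate}
The solutions in 1 and 2, and the solution constructed in 3, belong to $C^{2,\alpha}(\overline\Omega)\cap C^{\infty}(\Omega)$ for some $\alpha>0$.
\end{theorem}

The proof in \cite{Tong-Yau} introduces a family of functionals, proves a Sobolev inequality for them, and develops a priori estimates for a parabolic flow. Regularized equations are then solved by minimization, by a mountain pass argument, or by continuation in a parameter, according to the value of $p$. Uniqueness comes from a Hopf lemma for an operator that degenerates on $\partial\Omega$. That method has further consequences which we do not address, such as a variational formula for the eigenvalue. See \cite{Collins-Firester, Yan-Yu-Jiang} for later work on this and related equations.

Our proof rests on two observations. First, if we treat $\lambda$ as an unknown and impose $u(0)=-1$, then convexity alone bounds $u$, and the size of $p$ plays no role. Freezing the right-hand side gives a map which turns a Lipschitz bound $L$ into the bound $CL^{\max(0,-k)/n}$. The exponent is less than $1$ exactly when $n+k>0$, so Schauder's theorem applies. Second, if $u$ and $v$ are solutions, then the quotient $|u(x)|/|v(\theta x)|^{\theta}$ vanishes on $\partial\Omega$ for $\theta<1$, and so it has an interior maximum. The second derivative test at that point replaces the Hopf lemma.

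Apart from textbook material, including Caffarelli's interior theory, we quote one result: the boundary Schauder theorem of Le and Savin \cite{Le-Savin} for $\det D^2u=g\,\mathrm{dist}(\cdot,\partial\Omega)^p$. It is also the source of the $C^{2,\alpha}$ regularity in \cite{Tong-Yau}. It requires $g$ to be H\"older continuous. Since our $g$ contains $\nabla u$, we verify this hypothesis in full.

Several of the devices we use are known. Finding an eigenvector as a fixed point of a normalized map is classical \cite{Krasnoselskii}, and for $k=0$ the Monge-Amp\`ere solution operator has been used in Krein-Rutman and bifurcation arguments \cite{Jacobsen, Zhang-Qi} and in inverse iteration \cite{Abedin-Kitagawa}. Comparison with a dilated solution is a known way to prove uniqueness when $k=0$ and $p<n$; see \cite[Proposition 4.5]{Le}. Taking a concave power of a solution to gain a strict inequality is standard in the theory of principal eigenvalues, as is the separate treatment of a thin boundary layer \cite{BNV}. Lemma~\ref{lem: boundary} is a cruder form of a pointwise estimate of Savin \cite[Section 3]{Savin}, obtained with a simpler barrier, and Lemma~\ref{lem: pogorelov} is Pogorelov's computation \cite{Pogorelov}. Global H\"older gradient estimates for general doubling right-hand sides are due to Caffarelli, Tang and Wang \cite{CTW}; we do not use them.

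In Section~\ref{section: prelim} we fix notation and state the results that we quote. Section~\ref{section: fixed point} constructs a solution, and Section~\ref{section: regularity} shows that it is regular up to the boundary. In Section~\ref{section: dirichlet} we prove uniqueness and deduce Theorem~\ref{thm: main}.

\section{The generalized Monge-Amp\`ere operators}\label{section: prelim}
Throughout, $m:=n+k>0$ and $p>0$. We set
\[\MA(u):=(u^{\star})^k\det D^2u,\]
so that \eqref{eq: main} reads $\MA(u)=\lambda|u|^p$, and $\MA(tu)=t^m\MA(u)$ for $t>0$.

Let $d(x)=\mathrm{dist}(x,\partial\Omega)$, and let $\nu=\nu(z)$ be the inner unit normal at $z\in\partial\Omega$. We fix $0<r<R$ such that $B_r(0)\subset\Omega\subset B_R(0)$ and
\begin{equation}\label{eq: balls}
B_r(z+r\nu)\subset\Omega\subset B_R(z+R\nu)\qquad\text{for all }z\in\partial\Omega.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

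\subsection{Consequences of convexity}
\begin{lem}\label{lem: convex}
Let $v\in C(\overline\Omega)$ be convex, with $v=0$ on $\partial\Omega$ and $v(0)=-1$. Then, wherever $v$ is differentiable,
\[\frac dR\leq|v|\leq1+\frac Rr\quad\text{and}\quad v^{\star}\geq1\quad\text{in }\Omega,\qquad\quad |v|\geq\frac12\quad\text{and}\quad v^{\star}\leq2|v|\quad\text{in }\tfrac12\Omega.\]
\end{lem}
\begin{proof}
Write $x=\tau z$ with $z\in\partial\Omega$ and $0\leq\tau<1$. Then $-v(x)\geq1-\tau=|x-z|/|z|$, which gives both lower bounds for $|v|$. The origin lies on the segment from $x$ to $-\frac rRx\in\Omega$, so $-1\leq\frac r{r+R}v(x)$. Finally, the tangent plane at $x$ lies below the graph of $v$. At the origin this says $v^{\star}(x)\geq1$. At the point $2x$, for $x\in\frac12\Omega$, it says $\langle x,\nabla v(x)\rangle\leq|v(x)|$.
\end{proof}

In particular, a nontrivial solution has $u<0$ and $u^{\star}\geq|u(0)|>0$ in $\Omega$.

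\subsection{The equation with a given right-hand side}
For a convex function $w$, the equation $\det D^2w=f$ is understood in the sense of Alexandrov. The first two theorems below can be found in \cite[Chapters 2 and 4]{Figalli}.

\begin{theorem}[Alexandrov solutions]\label{thm: alexandrov}
For $0\leq f\in L^{\infty}(\Omega)$ there is a unique convex $w\in C(\overline\Omega)$ with $\det D^2w=f$ in $\Omega$ and $w=0$ on $\partial\Omega$. If $w_1,w_2\in C(\overline D)$ are convex on a bounded convex domain $D$, with $\det D^2w_1\geq\det D^2w_2$ in $D$ and $w_1\leq w_2$ on $\partial D$, then $w_1\leq w_2$ in $D$. Monge-Amp\`ere measures converge weakly under uniform convergence of convex functions.
\end{theorem}

It follows that \eqref{eq: main} has no nontrivial solution when $\lambda\leq0$. Hence every nontrivial solution has $\lambda>0$ and $D^2u>0$ in $\Omega$.

\begin{theorem}[Caffarelli \cite{Caf1, Caf2, Caf3}]\label{thm: caffarelli}
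Let $D$ be a bounded convex domain, and let $w\in C(\overline D)$ be convex and constant on $\partial D$. Suppose that $\det D^2w=f$, where $f$ lies between two positive constants. Then $w\in C^{1,\sigma}_{loc}(D)$ for some $\sigma>0$. If also $f\in C^{\sigma'}_{loc}(D)$ with $0<\sigma'<1$, then $w\in C^{2,\sigma'}_{loc}(D)$.
\end{theorem}

\begin{theorem}[Le-Savin {\cite[Theorem 1.2]{Le-Savin}}]\label{thm: le-savin}
Let $n\geq2$, $0<\alpha<\frac2{2+p}$ and $\alpha\leq p$. Let $w\in C^1(\overline\Omega)$ be convex with smooth boundary values, and suppose that $\det D^2w=g\,d^p$, where $g$ lies between two positive constants. Let $z\in\partial\Omega$. Assume that $g$ is of class $C^{\alpha(2+p)/2}$ near $z$ in $\overline\Omega$, and that $w$ separates quadratically from its tangent plane at $z$, that is,
\[c|x-z|^2\leq w(x)-w(z)-\langle\nabla w(z),x-z\rangle\leq C|x-z|^2\qquad\text{for }x\in\partial\Omega.\]
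Then $w$ is of class $C^{2,\alpha}$ near $z$ in $\overline\Omega$.
\end{theorem}

\section{A fixed point argument}\label{section: fixed point}
\begin{theorem}[Existence]\label{thm: existence}
For every $p>0$ there are $\lambda>0$ and a solution $u\in C^{0,1}(\overline\Omega)\cap C^{\infty}(\Omega)$ of \eqref{eq: main} with $u(0)=-1$.
\end{theorem}
\begin{proof}
For $L\geq\max(1,1/r)$, let
\[\mathcal K_L=\{v\in C(\overline\Omega):\ v\text{ is convex},\ v|_{\partial\Omega}=0,\ v(0)=-1,\ \mathrm{Lip}(v)\leq L\}.\]
This is a compact convex subset of $C(\overline\Omega)$. It contains the function whose graph is the cone over $\partial\Omega$ with vertex $(0,-1)$. For $v\in\mathcal K_L$, the function $f_v=(v^{\star})^{-k}|v|^p$ is defined almost everywhere. Put $\kappa=\max(0,-k)$, and note that $\kappa<n$. By Lemma~\ref{lem: convex} and the bound $v^{\star}\leq RL+|v|$,
\begin{equation}\label{eq: f-bounds}
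f_v\leq C_1L^{\kappa}\ \text{ in }\Omega,\qquad f_v\geq c_1\ \text{ in }B_{r/2}(0),
\end{equation}
where $c_1$ and $C_1$ do not depend on $v$ or $L$.

Let $w$ be the solution of $\det D^2w=f_v$ with zero boundary values. By \eqref{eq: balls}, \eqref{eq: f-bounds} and the comparison principle,
\begin{align*}
w(x)&\geq\tfrac12(C_1L^{\kappa})^{1/n}\left(|x-z-R\nu|^2-R^2\right)&&\text{in }\Omega,\text{ for each }z\in\partial\Omega,\\
w(x)&\leq\tfrac12c_1^{1/n}\left(|x|^2-r^2/4\right)&&\text{in }B_{r/2}(0).
\end{align*}
Taking for $z$ a boundary point nearest to $x$, we get $|w|\leq R(C_1L^{\kappa})^{1/n}d$. Every subgradient $q$ of $w$ at $x$ satisfies $|q|\,d(x)\leq|w(x)|$, so $\mathrm{Lip}(w)\leq R(C_1L^{\kappa})^{1/n}$. The second inequality gives $|w(0)|\geq c_1^{1/n}r^2/8$. Therefore
\[Tv:=\frac w{|w(0)|}\qquad\text{satisfies}\qquad\mathrm{Lip}(Tv)\leq CL^{\kappa/n},\]
with $C$ independent of $L$. Since $\kappa<n$, we can fix $L$ so large that $T$ maps $\mathcal K_L$ into itself.

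The map $T$ is continuous. Indeed, if $v_j\to v$ in $\mathcal K_L$, then $\nabla v_j\to\nabla v$ almost everywhere by convexity, so $f_{v_j}\to f_v$ in $L^1$ by dominated convergence. The corresponding $w_j$ are uniformly Lipschitz, and by Theorem~\ref{thm: alexandrov} every limit point of this sequence equals $w$.

By Schauder's theorem, $T$ has a fixed point $u$. It satisfies $\det D^2u=\lambda f_u$ with $\lambda=|w(0)|^{-n}$. On each domain $\{u<-\delta\}$, $0<\delta<1$, the function $f_u$ lies between two positive constants. By Theorem~\ref{thm: caffarelli}, $\nabla u$ is locally H\"older continuous there. Then so is $f_u$, and the same theorem gives $u\in C^{2,\sigma}_{loc}$. The right-hand side is a smooth positive function of $(x,u,\nabla u)$, so $u\in C^{\infty}(\Omega)$ by the usual bootstrap \cite[Lemma 17.16]{GT}.
\end{proof}

\section{Boundary regularity}\label{section: regularity}
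In this section $u$ is the solution given by Theorem~\ref{thm: existence}. We know that
\begin{equation}\label{eq: known}
|\nabla u|\leq L,\qquad d/R\leq|u|\leq Ld,\qquad1\leq u^{\star}\leq C,\qquad0<\det D^2u\leq\Lambda
\end{equation}
for some constant $\Lambda$.

\begin{theorem}[Regularity]\label{thm: regularity}
We have $u\in C^{2,\alpha}(\overline\Omega)$ for some $\alpha>0$, and $\nabla u\neq0$ on $\partial\Omega$.
\end{theorem}

When $n=1$, \eqref{eq: known} shows that $u'$ is Lipschitz and nonzero at the endpoints, and then $u''$ is H\"older continuous by the equation. So we assume $n\geq2$. To apply Theorem~\ref{thm: le-savin} we need $\nabla u$ to be H\"older continuous, with any exponent. Two rough estimates will suffice, one at the boundary and one in the interior.

\begin{lem}\label{lem: boundary}
Let $\gamma=\frac1{n+1}$. For each $z\in\partial\Omega$ there is $a=a(z)\in[1/R,L]$ such that
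\[|\nabla u(z+t\nu)+a\nu|\leq Ct^{\gamma}\qquad\text{for }0<t\leq r,\]
with $C$ independent of $z$.
\end{lem}
\begin{proof}
We will not use $u^{\star}$, so we may take coordinates $(x',x_n)$ with $z=0$ and $\nu=e_n$. Then \eqref{eq: balls} gives
\begin{equation}\label{eq: parabolas}
|x|^2\leq2Rx_n\ \text{ on }\overline\Omega,\qquad|x|^2\geq2rx_n\ \text{ on }\partial\Omega.
\end{equation}
Let $a=\sup_{\Omega}|u|/x_n$. We have $d\leq x_n$, with equality at $re_n$, so $1/R\leq a\leq L$. The convex function $v=u+ax_n$ satisfies $0\leq v\leq ax_n$, with $v=ax_n$ on $\partial\Omega$, and $\inf_{\Omega}v/x_n=0$.

Fix $0<h\leq r$. Let $y$ minimize $v$ on $\overline\Omega\cap\{x_n=h\}$, and write $v(y)=sh$, so that $0\leq s\leq a$. We claim that $s\leq Ch^{1/n}$. On the closure of $D=\Omega\cap\{x_n<h\}$, the polynomial
\[P=\frac s3\left(x_n+\frac{|x'|^2}{2R}+\frac{x_n^2}h\right)\]
satisfies $sx_n/3\leq P\leq sx_n$. In particular $P\leq v$ on $\partial D$. Suppose that $\det D^2P=2(s/3)^nR^{1-n}/h$ is at least $\Lambda$. Then $s>0$, and the comparison principle gives $v\geq sx_n/3$ in $D$. As $v/x_n$ is nondecreasing along rays from $0$, this inequality holds in all of $\Omega$, which contradicts $\inf v/x_n=0$. The claim follows.

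Now let $x\in\Omega$ with $|x|\leq h/2$. Extend the segment from $y$ to $x$ until it meets $\partial\Omega$ at a point $\zeta$, and write $x=\tau y+(1-\tau)\zeta$. Since $\zeta_n\geq0$, we have $\tau\leq|x|/h\leq1/2$. Hence $|\zeta|\leq2(|x|+\tau|y|)\leq C|x|/\sqrt h$ by \eqref{eq: parabolas}. By convexity and \eqref{eq: parabolas} again,
\[v(x)\leq\tau sh+a\zeta_n\leq C|x|h^{1/n}+C|x|^2/h.\]
For small $|x|$ we may choose $h=|x|^{n/(n+1)}$, and we get $v(x)\leq C|x|^{1+\gamma}$. Since $v$ is bounded, this estimate holds throughout $\Omega$. Thus $0\leq v\leq Ct^{1+\gamma}$ on $B_t(te_n)\subset\Omega$, and convexity gives $|\nabla v(te_n)|\leq Ct^{\gamma}$.
\end{proof}

\begin{lem}\label{lem: pogorelov}
There is $\beta>0$ such that $|D^2u|\leq Cd^{-\beta}$ in $\Omega$.
\end{lem}
\begin{proof}
Let $A=1+|k|R^2$ and $\beta=2+2AL^2$. For $0<\delta<1$ put $\eta=-u-\delta$, and maximize
\[W=\beta\log\eta+\log u_{\xi\xi}+\frac A2|\nabla u|^2\]
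over the points of $\{\eta>0\}$ and the unit vectors $\xi$. The maximum is attained. After a rotation about the origin, we may assume that $\xi=e_1$ and that $D^2u$ is diagonal at the maximum point. We compute at this point, with constants independent of $\delta$. The condition $W_i=0$ reads
\begin{equation}\label{eq: first-order}
\frac{u_{11i}}{u_{11}}+Au_iu_{ii}=\frac{\beta u_i}{\eta}.
\end{equation}
Write the equation as $\log\det D^2u=\psi$, where $\psi=\log\lambda+p\log|u|-k\log u^{\star}$. Differentiating it gives
\[\sum_i\frac{u_{iij}}{u_{ii}}=\psi_j,\qquad\sum_i\frac{u_{ii11}}{u_{ii}}=\psi_{11}+\sum_{i,j}\frac{u_{1ij}^2}{u_{ii}u_{jj}}\geq\psi_{11}+\frac{u_{111}^2}{u_{11}^2}+2\sum_{i>1}\frac{u_{11i}^2}{u_{11}u_{ii}}.\]
Therefore
\[0\geq\sum_i\frac{W_{ii}}{u_{ii}}\geq A\Delta u-\frac{n\beta}{\eta}-\sum_i\frac{\beta u_i^2}{\eta^2u_{ii}}+\sum_{i>1}\frac{u_{11i}^2}{u_{11}^2u_{ii}}+E,\qquad E:=\frac{\psi_{11}}{u_{11}}+A\langle\nabla u,\nabla\psi\rangle.\]
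By \eqref{eq: first-order} and the choice of $\beta$, we have $\beta u_i^2/\eta^2\leq u_{11i}^2/u_{11}^2+Au_{ii}^2$. Using this for $i>1$, we obtain
\begin{equation}\label{eq: second-order}
0\geq Au_{11}-\frac{n\beta}{\eta}-\frac{\beta L^2}{\eta^2u_{11}}+E.
\end{equation}
Since $(u^{\star})_i=x_iu_{ii}$ and $(u^{\star})_{11}=u_{11}+\sum_ix_iu_{11i}$, equation \eqref{eq: first-order} removes the third derivatives from $E$:
\[E=\frac{p(1+A|\nabla u|^2)}u-\frac{pu_1^2}{u^2u_{11}}-\frac k{u^{\star}}\left(1+\frac{\beta\langle x,\nabla u\rangle}{\eta}\right)+\frac{kx_1^2u_{11}}{(u^{\star})^2}\geq-\frac C{\eta}-\frac C{\eta^2u_{11}}-|k|R^2u_{11}.\]
Here we used $\eta\leq|u|\leq C$ and $u^{\star}\geq1$. With \eqref{eq: second-order} and the choice of $A$, this gives $(\eta u_{11})^2\leq C\eta u_{11}+C$. So $\eta u_{11}\leq C$ at the maximum point, and $W\leq C$ everywhere because $\beta\geq1$. Now let $\delta\to0$ and use $|u|\geq d/R$.
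\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: regularity}]
For $0<\eps\leq r$, let $x\mapsto\tilde x$ be the nearest point projection of $\Omega$ onto the closed convex set $\{d\geq\eps\}$. This map is $1$-Lipschitz. If $d(x)<\eps$ and $z$ is the boundary point nearest to $x$, then $x=z+d(x)\nu$ and $\tilde x=z+\eps\nu$. So Lemma~\ref{lem: boundary} gives $|\nabla u(x)-\nabla u(\tilde x)|\leq C\eps^{\gamma}$ for all $x\in\Omega$. Applying Lemma~\ref{lem: pogorelov} on the segment from $\tilde x$ to $\tilde y$, we find
\[|\nabla u(x)-\nabla u(y)|\leq C\eps^{\gamma}+C\eps^{-\beta}|x-y|\qquad\text{for }x,y\in\Omega.\]
For nearby points we choose $\eps=|x-y|^{1/(\beta+\gamma)}$. This shows that $u\in C^{1,\sigma}(\overline\Omega)$ with $\sigma=\gamma/(\beta+\gamma)$. By Lemma~\ref{lem: boundary}, $\nabla u(z)=-a(z)\nu\neq0$ on $\partial\Omega$.

We can now write
\[\det D^2u=g\,d^p,\qquad g=\lambda(u^{\star})^{-k}(|u|/d)^p.\]
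By \eqref{eq: known}, both $u^{\star}$ and $|u|/d$ lie between positive constants. Clearly $u^{\star}\in C^{\sigma}(\overline\Omega)$. Near $\partial\Omega$ the nearest boundary point $z=z(x)$ depends smoothly on $x$, and
\[\frac{|u(x)|}{d(x)}=-\int_0^1\langle\nu(z),\nabla u(z+s(x-z))\rangle\,ds.\]
Hence $g$ is of class $C^{\sigma}$ near $\partial\Omega$. Finally, for $x,z\in\partial\Omega$ we have
\[u(x)-u(z)-\langle\nabla u(z),x-z\rangle=a(z)\langle\nu(z),x-z\rangle,\]
which is comparable to $|x-z|^2$ by \eqref{eq: parabolas}. So Theorem~\ref{thm: le-savin} applies at every boundary point with $\alpha=\min\left(p,\frac{2\sigma}{2+p}\right)$.
\end{proof}

\section{The Dirichlet problems}\label{section: dirichlet}
It remains to prove uniqueness. Let $0<p\leq m$, and let $u$ and $v$ be nontrivial solutions of
\[\MA(u)=\lambda|u|^p,\qquad\MA(v)=\mu|v|^p\]
with zero boundary values. For $\frac12\leq\theta<1$ define
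\[w_{\theta}(x)=-|v(\theta x)|^{\theta}.\]
Since $\theta\overline\Omega\subset\Omega$, this function is $C^2$ and strictly negative on $\overline\Omega$. Therefore $u/w_{\theta}$ attains its maximum $t_{\theta}>0$ at an interior point $x_{\theta}$. Also $w_{\theta}\to v$ uniformly as $\theta\to1$.

\begin{lem}\label{lem: comparison}
Let $Q=v^{ij}v_iv_j/|v|\geq0$, where $(v^{ij})=(D^2v)^{-1}$. There is $C$, independent of $\theta$, such that
\begin{equation}\label{eq: key}
t_{\theta}^{m-p}\left(1+(1-\theta)Q(\theta x_{\theta})\right)\leq\frac{\lambda}{\mu}\left(1+C(1-\theta)\right).
\end{equation}
\end{lem}
\begin{proof}
Write $w=w_{\theta}$ and $t=t_{\theta}$. With $v$, $v^{\star}$ and the derivatives of $v$ evaluated at $\theta x$, we have
\[w^{\star}=|v|^{\theta-1}\left(\theta v^{\star}+(1-\theta)|v|\right),\qquad D^2w=\theta^3|v|^{\theta-1}\left(D^2v+(1-\theta)\frac{\nabla v\otimes\nabla v}{|v|}\right).\]
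Taking the determinant and using the equation for $v$, we get
\[\MA(w)=\mu G\left(1+(1-\theta)Q\right)|w|^p,\qquad G=\theta^{3n}\left(\theta+(1-\theta)\frac{|v|}{v^{\star}}\right)^k|v|^{-(1-\theta)(m-p)}.\]
The functions $|v|$ and $|v|/v^{\star}$ are bounded above and $m\geq p$, so $1/G\leq1+C(1-\theta)$.

Now $u\geq tw$, with equality at $x_{\theta}$. At that point $\nabla u=t\nabla w$, hence $u^{\star}=tw^{\star}$, and $D^2u\geq tD^2w>0$. It follows that $\lambda t^p|w|^p=\MA(u)\geq t^m\MA(w)$ at $x_{\theta}$, which gives \eqref{eq: key}.
\end{proof}

\subsection{Subcritical case}
\begin{corr}\label{cor: subcritical}
If $p<m$ and $\lambda=\mu$, then $u=v$.
\end{corr}
\begin{proof}
By \eqref{eq: key}, $\limsup_{\theta\to1}t_{\theta}\leq1$. Since $|u|\leq t_{\theta}|w_{\theta}|$, we get $|u|\leq|v|$. Exchanging $u$ and $v$ gives equality.
\end{proof}

\subsection{The eigenvalue problem}
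\begin{corr}\label{cor: eigenvalue}
If $p=m$, then $\lambda=\mu$. If moreover $v$ is the solution given by Theorem~\ref{thm: existence}, then $u$ is a positive multiple of $v$.
\end{corr}
\begin{proof}
Letting $\theta\to1$ in \eqref{eq: key} gives $\mu\leq\lambda$, and by symmetry $\lambda=\mu$. Then \eqref{eq: key} says that $Q(\theta x_{\theta})\leq C$. On the other hand, Theorem~\ref{thm: regularity} shows that $D^2v$ is bounded and $\nabla v\neq0$ on $\partial\Omega$, so
\[Q\geq\frac{|\nabla v|^2}{|v|\,|D^2v|}\to\infty\qquad\text{at }\partial\Omega.\]
Thus the points $\theta x_{\theta}$ stay in a compact subset of $\Omega$, and $x_{\theta}\to x_0\in\Omega$ along a sequence $\theta\to1$. Passing to the limit, we see that $u/v$ attains its maximum $t>0$ over $\Omega$ at $x_0$.

Both $u$ and $tv$ solve
\[\log\det D^2w+k\log w^{\star}-m\log|w|=\log\lambda,\]
and their convex combinations satisfy $D^2w>0$, $w^{\star}>0$ and $w<0$ in $\Omega$. Hence $\phi=u-tv$ solves a linear elliptic equation $a^{ij}\phi_{ij}+b^i\phi_i+b^0\phi=0$ whose coefficients are continuous in $\Omega$. Since $\phi\geq0$, we also have $a^{ij}\phi_{ij}+b^i\phi_i-|b^0|\phi\leq0$. As $\phi(x_0)=0$, the strong maximum principle \cite[Theorem 3.5]{GT} gives $\phi\equiv0$.
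\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
For each $p>0$, Theorems~\ref{thm: existence} and~\ref{thm: regularity} give $\lambda_0>0$ and a nontrivial solution $u_0\in C^{2,\alpha}(\overline\Omega)\cap C^{\infty}(\Omega)$ of \eqref{eq: main} with $\lambda=\lambda_0$. If $p\neq n+k$, then for any $\lambda>0$ the function $(\lambda/\lambda_0)^{1/(n+k-p)}u_0$ solves \eqref{eq: main}. This proves all the existence and regularity statements. The uniqueness statements are Corollaries~\ref{cor: subcritical} and~\ref{cor: eigenvalue}.
\end{proof}

\end{document}
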